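# Switch and medial are complete up to seven variables: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Rice showed by computer search that every linear inference with at most seven shared variables is derivable from switch and medial, and that seven is best possible. We give a short, self-contained proof that uses no computation. We show that both sides of a smallest counterexample satisfy four structural conditions. On at most seven variables, two of these conditions leave three possible shapes for one subformula, and the other two exclude all three.

## 1. The theorem

We write $A+B$ for disjunction, $AB$ for conjunction, and $0,1$ for the constants. Formulas are built from constants and literals $x,\neg x$. All formulas are *linear*: no variable occurs twice. We write $A\le B$ if $A$ implies $B$. Such an implication is a *linear inference*.

A *derivation* is a finite sequence of formulas in which each step rewrites a subformula, either by one of the rules

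$$
\text{switch: } P(Q+R)\to PQ+R,
\qquad
\text{medial: } PQ+RS\to (P+R)(Q+S),
$$

or by an equation, used in either direction. The equations are associativity and commutativity (AC) of both connectives, and the unit laws

$$0+P=P,\qquad 1P=P,\qquad 0P=0,\qquad 1+P=1.$$

We write $A\Rightarrow B$ if there is a derivation from $A$ to $B$. This is "derivability with units" in [DR]. Clearly $A\Rightarrow B$ implies $A\le B$.

**Theorem (Das and Rice [DR]).**

1. *If $\varphi\le\psi$ and at most seven variables occur in both $\varphi$ and $\psi$, then $\varphi\Rightarrow\psi$.*
2. *There are formulas $\varphi\le\psi$ on eight variables with $\varphi\not\Rightarrow\psi$.*

**Previous work.** Straßburger [S] found an underivable linear inference on 36 variables, and Das [D] found one on 10. As reported in [DR], Šipraga checked by computer that there is none on at most six variables.

Das and Rice closed the gap. They reduce part 1 to nontrivial, logically minimal inferences between cographs. A program then generates the 78,416 cographs on seven labelled vertices and finds 35,110 nontrivial inferences with canonical premises. It extracts the 1,352 minimal ones and checks that each is a switch or a medial. I know of no other proof of part 1.

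**What is new.** Sections 3–5 prove part 1 by a short minimal-counterexample argument. The argument uses no computer, no cographs, and none of the theory of trivial or logically minimal inferences. Its core is Lemmas 2 and 4.

For completeness, Section 6 proves part 2, using one of the examples of Das and Rice. No result from the literature is assumed. The further enumerations of all minimal inferences on eight and nine variables in [DR] are not part of the theorem and are not treated here.

## 2. Standard derivations

Suppose a variable occurs in neither end formula of a derivation. Replacing its literals by $0$ throughout gives another derivation. We therefore assume that derivations use only the variables of their end formulas. In particular, let $K[\ ]$ be a *context*, that is, a formula with one hole. Then $A\Rightarrow B$ implies $K[A]\Rightarrow K[B]$ whenever these two formulas are linear.

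The *dual* $A^*$ is obtained from $A$ by exchanging sums with products and $0$ with $1$. Dualising and reversing switch or medial gives the same rule up to AC, and the equations are closed under duality. Hence

$$A\Rightarrow B\quad\text{if and only if}\quad B^*\Rightarrow A^*.$$

A formula is *positive* if it contains no negation. It may contain constants. For a positive formula $A$ and a set $X$ of variables, let $A^X$ be the result of replacing every variable outside $X$ by $1$.

The following derivations are standard in deep inference [BT, B]. Part (c) is a linear form of Brünnler and Tiu's reduction of contraction to atoms.

**Lemma 1.**

- (a) $0\Rightarrow A\Rightarrow 1$.
- (b) $A\cdot K[B]\Rightarrow K[AB]$ and $K[A+B]\Rightarrow A+K[B]$.
- (c) If $A$ is positive and its variables lie in a disjoint union $X\sqcup Y$, then $A\Rightarrow A^XA^Y$.

*Proof.* (a) We have $0=0(0+A)\to 0\cdot 0+A=A$. The second claim is dual.

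(b) For the first claim, induct on $K$. Move $A$ into a product by AC, and into a sum by switch. The second claim is dual.

(c) Induct on $A$. Variables and constants need only the unit laws, and products need only AC. For a sum, medial gives

$$B+C\Rightarrow B^XB^Y+C^XC^Y\to(B^X+C^X)(B^Y+C^Y).\qquad\square$$

**Reduction to positive formulas.** Let $\varphi\le\psi$. Call a literal *common* if it occurs, with the same sign, in both formulas. Replace all other literals by $1$ in $\varphi$ and by $0$ in $\psi$, obtaining $\varphi'$ and $\psi'$. By Lemma 1(a), $\varphi\Rightarrow\varphi'$ and $\psi'\Rightarrow\psi$.

Any assignment to the common literals extends to one that makes the other literals of $\varphi$ true and the other literals of $\psi$ false. There is no conflict, because a remaining variable that occurs on both sides has opposite signs. Thus $\varphi'\le\psi'$.

Finally, exchanging $x$ with $\neg x$ preserves validity and derivability, so we may make every common literal positive. It therefore suffices to prove part 1 for positive formulas with at most seven variables in total.

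## 3. A symmetric formulation

In Sections 3–5 all formulas are positive, and equalities between formulas are understood up to AC.

A *model* of $A$ is a set of variables such that $A$ is true when exactly those variables are true. A *minterm* is an inclusion-minimal model. A set *blocks* $B$ if it meets every model of $B$. By monotonicity, this says that its complement is not a model of $B$. By De Morgan's laws, it says that the set is a model of $B^*$. We will use the following consequences without comment.

- A set blocks $P+Q$ if and only if it blocks both $P$ and $Q$.
- A set blocks $PQ$ if and only if it blocks $P$ or $Q$.
- Whether a set blocks $P$ depends only on which variables of $P$ it contains. If $P$ is constant-free, a blocking set contains at least one of them.

Write $A\perp B$ if every model of $A$ meets every model of $B$. This relation is symmetric, and

$$A\perp B\iff \text{every minterm of $A$ blocks $B$}\iff A\le B^*.$$

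This is the familiar description of implication by minterms and maxterms; see, for example, [DS]. We need three simple properties.

**(F1)** If $A\perp B$, $A'\le A$ and $B'\le B$, then $A'\perp B'$.

This is immediate from the definition.

**(F2)** If $A\perp B$ and $z$ does not occur in $B$, then $A[1/z]\perp B$.

Indeed, substitute $1$ for $z$ in $A\le B^*$.

**(F3)** If $(x+Y)E\perp(C+D)G$ and the variable $x$ occurs in $C$, then $E\perp DG$.

Indeed, (F1) gives $xE\perp DG$. By linearity $x$ does not occur in $DG$, so (F2) applies.

## 4. A smallest counterexample

Call a pair $(A,B)$ *bad* if $A\perp B$ but $A\not\Rightarrow B^*$. By duality, $(A,B)$ is bad exactly when $(B,A)$ is. We must show that every bad pair has at least eight variables.

Fix a bad pair $(A,B)$ whose total set $V$ of variables is as small as possible. Using the unit laws, we may assume that each of $A,B$ is a constant or is constant-free.

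Both formulas contain every variable of $V$. For if $z$ occurred only in $A$, then Lemma 1(a), (F2) and minimality would give

$$A\Rightarrow A[1/z]\Rightarrow B^*.$$

Also $V\ne\varnothing$, since every valid implication between constants is derivable by Lemma 1(a). So $A$ and $B$ are constant-free formulas on $V$.

Everything in this section also holds with $A$ and $B$ exchanged.

**Lemma 2 (no splitting).** *There is no derivation $A\Rightarrow A_1+A_2$ in which $A_1,A_2$ are formulas over $V$, each containing a variable, with $A_1\perp B$ and $A_2\perp B$.*

*Proof.* Suppose there is one. Partition $V$ as $X_1\sqcup X_2$, where $X_i$ contains the variables of $A_i$. Both parts are nonempty. By (F2), $A_i\perp B^{X_i}$. This pair has fewer than $|V|$ variables, so $B^{X_i}\Rightarrow A_i^*$. Lemma 1(c) and duality now give

$$B\Rightarrow B^{X_1}B^{X_2}\Rightarrow A_1^*A_2^*\Rightarrow A^*,$$

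a contradiction. $\square$

**Lemma 3.** *$A$ is a product of at least two sums.*

*Proof.* By Lemma 2 and (F1), $A$ is not a sum. It remains to exclude $A=xE$ for a variable $x$. We allow $E=1$, to cover $A=x$.

Write $B^*=K[x]$. Setting $x=1$ in $A\le B^*$ gives $E\le K[1]$. By minimality and Lemma 1(b),

$$A\Rightarrow x\cdot K[1]\Rightarrow K[x]=B^*,$$

a contradiction. $\square$

Call these sums the *factors* of $A$. Each factor is a sum of at least two *summands*, each of which is a variable or a product. A set blocks $A$ exactly when it blocks every summand of some factor. In particular, a set that blocks a factor contains at least two of that factor's variables.

**Lemma 4.** *In the following, lower-case letters denote variables.*

- (a) *If $A=(C+D)E$, then $C\not\perp B$.*
- (b) *$A$ is not of the form $(x+C)(y+D)$.*
- (c) *No variable lies both in a two-variable factor of $A$ and in a two-variable factor of $B$.*
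- (d) *If $A=(x+Y)E$, then some minterm of $E$ blocks a factor of $B$ that does not contain $x$.*

*Proof.* (a) Switch gives $A\Rightarrow C+DE$, and $DE\perp B$ by (F1). So $C\perp B$ would contradict Lemma 2.

(b) Suppose $A=A_1A_2$ with $A_1=x+C$ and $A_2=y+D$. Let $X_i$ be the set of variables of $A_i$. The model $\{x,y\}$ of $A$ blocks a factor of $B$. Hence

$$B=(L_1+L_2)G,\qquad\text{with $x$ in $L_1$ and $y$ in $L_2$.}$$

By (F3), applied to $y$ and then to $x$, we have $A_1\perp L_1G$ and $A_2\perp L_2G$. By (F2), $A_i\perp L_iG^{X_i}$, and so $A\perp L_iG^{X_i}$ by (F1). Lemma 1(c) and two switches give

$$B\Rightarrow(L_1+L_2)G^{X_1}G^{X_2}\Rightarrow L_1G^{X_1}+L_2G^{X_2}.$$

This contradicts Lemma 2 for $B$.

(c) Suppose $A=(x+y)E$ and $B=(x+u)F$, so that

$$(x+y)E\le xu+F^*.$$

Let $E'$ be $E$ with $u$ renamed to $y$; if $u=y$, this is just $E$. Neither $E'$ nor $F$ contains $x$ or $u$. Give $u$ the same value as $y$, and give $x$ the opposite value. The displayed inequality becomes $E'\le F^*$. Hence $E'\perp B$. Clearly also $xu\perp B$.

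If $u=y$, Lemma 1(a) gives $A\Rightarrow E\Rightarrow xu+E'$. If $u\ne y$, write $E=K[u]$. Then Lemma 1(b) and switch give

$$A\Rightarrow K[(x+y)u]\Rightarrow K[xu+y]\Rightarrow xu+K[y]=xu+E'.$$

In both cases we contradict Lemma 2.

(d) Write $B=(C+D)G$, where $C+D$ is a factor and $x$ occurs in $C$. By (F3), every minterm of $E$ blocks $D$ or $G$. If all of them blocked $D$, then $D\perp E$ and hence $D\perp A$, contrary to (a) for $B$. So one of them blocks $G$, and therefore blocks a factor of $B$ other than $C+D$. $\square$

## 5. Proof of part 1

Suppose that the pair fixed in Section 4 has $|V|\le7$.

Since $2+3+3>7$, a formula on $V$ with at least three factors has at least two factors with exactly two variables. These cover four variables. By Lemma 4(c), this cannot happen in both $A$ and $B$. So we may assume that $A$ has exactly two factors.

One of these factors has at most three variables, so one of its summands is a single variable. Write $A=(x+Y)E$. The other factor $E$ has at most five variables. By Lemma 4(b), none of its summands is a single variable. Thus $E$ has one of the forms

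$$ab+cd,\qquad ab+cde,\qquad ab+c(d+e).$$

By Lemma 4(d), some minterm of $E$ blocks $B$. In the first two forms, each minterm of $E$ is the only minterm of a summand $C$. We would then have $C\perp B$, contrary to Lemma 4(a).

So $E$ has the third form, which leaves just one variable for $Y$:

$$A=(x+y)\bigl(ab+c(d+e)\bigr).$$

By Lemma 4(a), $\{a,b\}$ does not block $B$, and $\{c,d\}$ and $\{c,e\}$ do not both block $B$. By symmetry, assume that $\{c,e\}$ does not. The minterm provided by Lemma 4(d) must then be $\{c,d\}$. The only factor of $B$ that this set can block is the one containing $c$. Applying Lemma 4(d) to $x$ and to $y$, we conclude that *the factor of $B$ containing $c$ contains neither $x$ nor $y$.*

The model $\{c,e,x\}$ of $A$ blocks some factor $L$ of $B$. Since $\{c,e\}$ does not block $B$, this factor contains $x$, and hence does not contain $c$. So $\{e,x\}$ blocks $L$, and $L$ is the factor containing $e$. The same argument with $y$ shows that $\{e,y\}$ blocks $L$.

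Choose a summand $D$ of $L$ that does not contain $e$. Both $\{x\}$ and $\{y\}$ block $D$. Thus $D\perp x+y$, and so $D\perp A$. This contradicts Lemma 4(a) for $B$, and proves part 1. $\blacksquare$

## 6. Proof of part 2

We use the third inference displayed in the introduction of [DR], with its variables renamed:

$$\varphi=(ab+cd)(ef+gh),\qquad \psi=ae+(c+bh)(df+g).$$

As in [DR], we remove the constants from a supposed derivation and then inspect its first step. The removal of constants is a special case of a result of Das [D], which we prove directly. In this section we write sets of variables as words.

**Validity.** The minterms of $\psi$ are

$$ae,\quad bgh,\quad cdf,\quad cg,\quad bdfh.$$

The minterms of $\varphi$ are $abef$, $abgh$, $cdef$ and $cdgh$. Each contains exactly one minterm of $\psi$, namely $ae$, $bgh$, $cdf$ and $cg$ respectively. Hence $\varphi\le\psi$.

These four minterms of $\psi$ cover all eight variables. So for each variable $v$ there is a model $M$ of $\varphi$ such that $M\setminus\{v\}$ is not a model of $\psi$. Consequently, every formula $\chi$ with $\varphi\le\chi\le\psi$ depends on all eight variables.

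**Removing constants.** Suppose that $\varphi\Rightarrow\psi$, by a derivation using only these eight variables. Every formula in the derivation depends on all eight, and therefore has the following property.

$(*)$ If exactly one argument of a binary connective is variable-free, then that argument has value $0$ in the case of a sum and value $1$ in the case of a product.

In each formula of the derivation, erase the maximal variable-free subformulas together with the connectives that attach them. By $(*)$, this preserves the Boolean function. We claim that each step becomes an AC equality, a switch or a medial.

- *Equations.* These become AC equalities. In $0P=0$ and $1+P=1$, the formula $P$ must be variable-free, since no variable appears or disappears.

- *Switch, $P(Q+R)\to PQ+R$.* If $P$ or $R$ is variable-free, the two sides have the same erasure. Otherwise $Q$ also contains a variable: if it did not, $(*)$ would give it value $0$ on the left and $1$ on the right. The step then remains a switch.

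- *Medial, $PQ+RS\to(P+R)(Q+S)$.* If at least one of $P,S$ and at least one of $Q,R$ is variable-free, the two sides have the same erasure. Otherwise, by symmetry, assume that $P$ and $S$ both contain variables. Applying $(*)$ to $PQ$ and $Q+S$ shows that $Q$ contains a variable. Applying it to $RS$ and $P+R$ shows the same for $R$. The step then remains a medial.

**The first step.** The formulas $\varphi$ and $\psi$ are not equivalent, since $ae$ is a model of $\psi$ only. So the erased derivation has a first switch or medial step. This step is applied to $\varphi$, up to AC, and produces a formula $\chi\le\psi$.

A switch can only act at the root of $\varphi$. It makes one of $ab$, $cd$, $ef$, $gh$ a model of $\chi$, and none of these is a model of $\psi$.

A medial gives one of the following four formulas. In each case the listed model contains no minterm of $\psi$.

| $\chi$ | Model of $\chi$ |
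|---|---|
| $(a+c)(b+d)(ef+gh)$ | $bcef$ |
| $(a+d)(b+c)(ef+gh)$ | $bdef$ |
| $(ab+cd)(e+g)(f+h)$ | $cdeh$ |
| $(ab+cd)(e+h)(f+g)$ | $abfh$ |

Every case contradicts $\chi\le\psi$. Hence $\varphi\not\Rightarrow\psi$. $\blacksquare$
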